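\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\den}{\mathsf{den}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ite}[3]{#1\,?\,#2:#3}
\newcommand{\rdot}{\mathbin{\overleftarrow{\boxdot}}}
\newcommand{\rplus}{\overleftarrow{\boxplus}}
\newcommand{\sel}[4]{\langle #1\mid #2:#3\mid #4\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\DMT}{$\omega$-2DMT$_{\mathsf{la}}$}

\title{Tight Bounds and Minimal Combinators\\ for Regular Transducer Expressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deterministic two-way transducers and regular transducer expressions (RTEs)
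describe the same functions, on finite and on infinite words. We determine the
cost of passing from a transducer to an expression, and which combinators the
expression needs. A transducer with $n$ states has an equivalent RTE with
$2^{O(n)}$ distinct subexpressions, whose length is $2^{2^{O(n)}}$ when it is
written out in full. Both bounds are optimal over a three-letter alphabet. In
fact $2^{\Omega(n)}$ \emph{nested} iterations may be required, even if
arbitrary regular languages can be tested at no cost. The bounds on
subexpressions and nesting extend to Muller transducers with look-ahead on
infinite words. We also show that exactly two sets of RTE combinators are
minimal among the expressively complete ones. In particular, chained iteration
cannot be dropped, as Alur, Freilich and Raghothaman conjectured in 2014.
\end{abstract}

\section{Introduction}

Kleene's theorem says that automata and rational expressions describe the same
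languages. The price of the translation is known too: an automaton with $n$
states has an expression of star height $O(n)$ and of length exponential in $n$,
and both orders of growth are unavoidable \cite{McN,EZ,GH}. For
transformations, the role of regular languages is played by the functions
computed by deterministic two-way transducers (2DFTs), or equivalently by MSO
transductions \cite{EH} or streaming string transducers \cite{AC}. Alur,
Freilich and Raghothaman \cite{AFR} found expressions for this class. Dave,
Gastin and Krishna \cite{DGK} obtained such \emph{regular transducer
expressions} (RTEs) directly from 2DFTs, and extended the equivalence to
two-way Muller transducers with look-ahead (\DMT) on infinite words. Baudru and
Reynier \cite{BR} gave a translation by state elimination, and the aperiodic
case is treated in \cite{SD}.

Two questions are left open at the end of \cite{DGK}: how much the conversions
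cost, and whether the combinators are minimal. The conversion from expressions
to machines was analysed in \cite{DGGK}, under a globally unambiguous semantics.
For the conversion from machines to expressions, we know of no analysis in the
literature. The construction of \cite{DGK} follows a rational expression given
by an unambiguous forest factorization \cite{GK} for the transition monoid. When
the letters act as all the permutations of $n$ states, this expression has star
height at least $n!$ by \cite{McN}. As for minimality, some redundant
combinators are identified in \cite{DGK}, and it is noted in \cite{Gas} that the
forward combinators cannot reverse a word. It was conjectured in \cite{AFR} that
the function
\[
 \mathsf{shuffle}(a^{m_1}b\,a^{m_2}b\cdots a^{m_s}b)
 =a^{m_2}b^{m_1}a^{m_3}b^{m_2}\cdots a^{m_s}b^{m_{s-1}}
\]
cannot be written without chained iteration.

\smallskip\noindent\textbf{Our Contributions.}
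We give an optimal quantitative form of the translation from transducers to
expressions, and we determine all complete sets of RTE combinators.

\smallskip\noindent\textbf{The Measures.}
An RTE is built from constants with if-then-else, the Hadamard product, and
forward and reverse versions of the Cauchy product, the Kleene-plus and the
2-chained Kleene-plus. Some of these take a regular language as a parameter,
which we call a \emph{guard}. We use three measures.
\begin{itemize}
\item The \emph{depth} is the largest number of nested iterations. Guards are
  free.
\item The \emph{size} is the number of distinct subexpressions. Guards are again
  free. The size is at least the depth.
\item The \emph{length} is the number of symbols when nothing is shared and
  guards are written as ordinary rational expressions.
\end{itemize}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
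\item From a 2DFT $\A$ with $n$ states and input alphabet $\Sigma$, we can
  construct an equivalent RTE of depth $2^{O(n)}$, size $|\Sigma|\,2^{O(n)}$ and
  length $\|\A\|\,2^{2^{O(n)}}$, where $\|\A\|$ is the size of $\A$.
\item From an \DMT{} with $n$ states, whose look-ahead is given by a backward
  deterministic B\"uchi automaton with $m$ states, we can construct an
  equivalent $\omega$-RTE of depth $m\,2^{O(n)}$ and size
  $m^3|\Sigma|\,2^{O(n)}$.
\item Over fixed alphabets, depth and size $2^{\Omega(n)}$ and length
  $2^{2^{\Omega(n)}}$ are necessary in the worst case, on finite and on infinite
  words.
\item A set of RTE combinators defines, from the constants, all regular
  functions of finite words iff it contains if-then-else, the Hadamard product,
  both 2-chained iterations, and at least one of the two Cauchy products.
\end{enumerate}
\end{theorem}

\noindent\textbf{Building the RTE.}
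We do not use the transition monoid. The input is cut into shortest blocks on
which a \emph{rank}, at most $2n$, reaches a given value. A similar cutting
appears in proofs of Simon's theorem by Green's relations, see \cite{Kuf}. What
a run does between two blocks is then certified by one of only $n4^n$
\emph{links}. Links are close to the certificates of Vardi \cite{Var} and the
frontiers of Kapoutsis \cite{Kap}. Several links may hold at one place, so they
do not give an unambiguous automaton. However, the places where one \emph{fixed}
link holds define an unambiguous factorization. This allows us to eliminate the
links one at a time.

\smallskip\noindent\textbf{The Hard Functions.}
A two-way transducer with $O(k)$ states can compute the inner product of two
$k$-bit vectors lying on opposite sides of a position. An iteration that cuts
at this position lets the two sides be recombined with other factors. The inner
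product has no large constant rectangle, a standard fact of communication
complexity \cite{KN}. So one iteration can cut only at a small fraction of the
possible contexts, and exponentially many must be nested. The descent through
subgraphs is modelled on the lower bounds for languages in \cite{McN,EZ}, and
the use of separators to bound the length is due to Gruber and Holzer \cite{GH}.

\section{Finite Words}\label{sec:fin}

\subsection{Two-way transducers and expressions}

We use the models of \cite{DGK}. A 2DFT $\A$ has a set $Q$ of $n$ states, an
initial state, final states, and a partial transition function
$Q\times(\Sigma\cup\{\vdash,\dashv\})\to Q\times\Gamma^*\times\{-1,+1\}$. On
input $w$ it starts on the first symbol of ${\vdash}w{\dashv}$, never moves left
from $\vdash$, and accepts by moving right from $\dashv$ into a final state.
Then $\sem\A(w)$ is the concatenation of the outputs along the run. We let
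$\|\A\|$ be $n+|\Sigma|$ plus the total length of the outputs of the
transitions.

RTEs are given by
\[
 C::=d\mid \ite KCC\mid C\odot C\mid C\boxdot C\mid C\rdot C\mid C^{\boxplus}
 \mid C^{\rplus}\mid [K,C]^{2\boxplus}\mid[K,C]^{2\rplus}
\]
where $d\in\Gamma^*\cup\{\bot\}$ and the guard $K\subseteq\Sigma^*$ is regular.
The value $\bot$ means undefined and is absorbing for concatenation. The
constant $d$ maps every word to $d$. The function $\ite Kfg$ agrees with $f$ on
$K$ and with $g$ elsewhere, and $(f\odot g)(w)=f(w)g(w)$. The other combinators
are undefined unless $w$ has exactly one factorization of the following kind.
\begin{itemize}
\item If $w=uv$ with $u\in\dom f$ and $v\in\dom g$, then
  $(f\boxdot g)(w)=f(u)g(v)$.
\item If $w=u_1\cdots u_t$ with $t\ge1$ and $u_i\in\dom f$, then
  $f^\boxplus(w)=f(u_1)\cdots f(u_t)$.
\item If $w=u_1\cdots u_t$ with $t\ge1$ and $u_i\in K$, then
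  $[K,f]^{2\boxplus}(w)=f(u_1u_2)\cdots f(u_{t-1}u_t)$, which is $\eps$ when
  $t=1$.
\end{itemize}
The reverse versions concatenate the same values in the opposite order. The
last four combinators of the grammar are the \emph{iterations}, and $f$ is their
\emph{body}. Every RTE is equivalent to a 2DFT and has a regular domain
\cite{DGK}.

This section proves the following three theorems, in
Sections~\ref{sec:upper}, \ref{sec:lower} and~\ref{sec:min} respectively.

\begin{theorem}\label{thm:upper}
From a 2DFT $\A$ with $n$ states we can construct an equivalent RTE of depth
$O(n^24^n)$, size $O(n^64^n+n|\Sigma|)$ and length $\|\A\|\,2^{2^{O(n)}}$. Its
guards have NFAs with $2^{O(n)}$ states. It uses only constants, if-then-else,
$\odot$, $\boxdot$ and the two 2-chained iterations.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $k\ge1$ and $\Delta_k=2^{k/2}/(2k+2)$. There is a 2DFT with $O(k)$ states,
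three input letters and three output letters, such that every equivalent RTE has
depth at least $\Delta_k$ and length at least $2^{\Delta_k/3-1}$.
\end{theorem}

\begin{theorem}\label{thm:min}
A set of combinators defines, from the constants, all functions computed by
2DFTs iff it contains if-then-else, $\odot$, both 2-chained iterations, and at
least one of $\boxdot$ and $\rdot$.
\end{theorem}

\subsection{Steps, rank and blocks}

Fix a 2DFT $\A$. An \emph{entry} is a state together with a side, left or right.
For $u\in\Sigma^+$, start $\A$ in that state on the first or last letter of $u$,
according to the side. If the run leaves $u$, its part up to that moment is a
\emph{step} of $u$. A step is a \emph{U-turn} if it leaves on the side where it
entered, and a \emph{traversal} if it enters on the left and leaves on the
right. A \emph{family} $E$ consists of an RTE $E_e$ for each entry $e$. It is
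\emph{correct} for the step of $u$ from $e$ if $\sem{E_e}(u)$ is the output of
that step. It is correct \emph{on} $u$ if it is correct for all steps of $u$. We
write $E_q$ for the expression of the left entry with state $q$.

For regular languages $X,Y,Z$ we use the abbreviation
\[
 \sel XYCZ=(\ite X\eps\bot)\boxdot\big((\ite YC\bot)\boxdot(\ite Z\eps\bot)\big).
\]
If $w$ has exactly one factorization $xyz$ with $x\in X$, $y\in Y$, $z\in Z$,
then this expression has the value $\sem C(y)$ on $w$.

\begin{lemma}[Gluing]\label{lem:glue}
Let $X,Y\subseteq\Sigma^+$ be regular and let $E,E'$ be families. A \emph{start}
is an entry of the first or of the second factor of a word in $XY$. With
$O(n^3)$ new subexpressions and no new iteration, we can construct an RTE
$G_\sigma$ for each start $\sigma$, with the following property. Suppose that
$w$ has exactly one factorization $xy$ with $x\in X$ and $y\in Y$, that the run
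from $\sigma$ leaves $w$, and that $E$ and $E'$ are correct for the steps of $x$
and of $y$ which make up this run. Then $\sem{G_\sigma}(w)$ is its output.
\end{lemma}

\begin{proof}
Let $G_{\sigma,1}$ be $\sel\eps X{E_e}Y$ if $\sigma$ is the entry $e$ of $x$,
and $\sel XY{E'_e}\eps$ if it is the entry $e$ of $y$. Let $L_{\sigma,\sigma'}$
be the set of words $xy$ in which the step from $\sigma$ moves into the other
factor, at the start $\sigma'$. Define
$G_{\sigma,t+1}=G_{\sigma,1}\odot D_{\sigma,t}$, where $D_{\sigma,t}$ is a
cascade of if-then-else that selects $G_{\sigma',t}$ on $L_{\sigma,\sigma'}$,
and $\eps$ if no case applies. A run that leaves $w$ uses each of the $4n$
starts at most once. So we can take $G_\sigma=G_{\sigma,4n}$.
\end{proof}

Let $\overrightarrow{S}(u)$ be the set of states in which a traversal of $u$
ends. Define $\overleftarrow{S}(u)$ in the same way for steps from right to
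left. The \emph{rank} of $u$ is
$\rk(u)=|\overrightarrow S(u)|+|\overleftarrow S(u)|\le2n$.

\begin{lemma}\label{lem:rank}
Let $u=xby$ with $b\ne\eps$. Then $\rk(u)\le\rk(b)$. If equality holds, a run
that has just traversed $b$ goes on to leave $u$ on the right, without returning
to the first letter of $b$. The mirror statement also holds.
\end{lemma}

\begin{proof}
For $q\in\overrightarrow S(b)$, let $h(q)$ be the state in which the run started
in $q$ just after $b$ leaves $u$ on the right, if it does. When $y=\eps$, let
$h(q)=q$. Every traversal of $u$ contains a traversal of $b$, so the image of
the partial map $h$ contains $\overrightarrow S(u)$. Hence
$|\overrightarrow S(u)|\le|\overrightarrow S(b)|$, and likewise for
$\overleftarrow S$. If the ranks are equal, then $h$ is total and injective.
Totality says that the run leaves $u$ on the right. If it returned to the first
letter of $b$, it would traverse $b$ again. It repeats no configuration, so the
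two traversals would end in distinct states with the same image under $h$.
\end{proof}

Fix $r\le 2n$. Let $H$ be the set of nonempty words of rank greater than $r$.
Let $B$ be the set of words of $\Sigma\cup H\Sigma$ of rank at most $r$, which
we call \emph{blocks}. By Lemma~\ref{lem:rank}, $B$ is a prefix code and no word
of $H$ has a prefix in $B$. So every nonempty word factorizes uniquely in
$B^*(H\cup\{\eps\})$.

A word of $B^+$ is \emph{stable} if its rank is exactly $r$. A product of
consecutive blocks of a stable word is stable. By Lemma~\ref{lem:rank}, a step
that enters a stable word on the left either stays in the first block, or is a
traversal with the following property at every block $b$:
\begin{equation}\tag{$*$}
 \text{after first leaving $b$ on the right, the run never returns to the first
 letter of $b$.}
\end{equation}

\subsection{Links}

A \emph{forward run} on a finite or infinite sequence of blocks $b_1b_2\cdots$
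is a run that starts on or before the first letter of $b_1$ and eventually
leaves every block on the right. Let $q_i$ be its state when it first leaves
$b_i$ on the right.

A \emph{link} is a triple $\lambda=(X,Y,p)$ with $X,Y\subseteq Q$ and $p\in Q$.
It \emph{holds} at the junction between $b_i$ and $b_{i+1}$ if both of its
halves do.
\begin{description}
\item[Left half, at $b_i$.] We have $q_i\in X$, and every step entering $b_i$ on
  the right in a state of $Y$ is a U-turn ending in $X$.
\item[Right half, at $b_{i+1}$.] Every step entering $b_{i+1}$ on the left in a
  state of $X$ is either a U-turn ending in $Y$, or a traversal starting in $p$.
\end{description}
The right half depends only on the word $b_{i+1}$, and not on the run.

\begin{lemma}\label{lem:link}
Consider the part of a forward run between its first right exit from $b_i$ and
its first right exit from $b_{i+1}$.
\begin{enumerate}
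\item If $(X,Y,p)$ holds at this junction, then this part consists of U-turns of
  $b_{i+1}$ and $b_i$, followed by the traversal of $b_{i+1}$ from $p$.
\item If $(*)$ holds at $b_i$, then some link holds at this junction.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction along this part, $b_{i+1}$ is always entered in $X$ and $b_i$
in $Y$. The only step allowed by the two halves that is not a U-turn is the
traversal from $p$.

(2) By $(*)$, this part consists of U-turns followed by a traversal of
$b_{i+1}$. Let $X$ and $Y$ be the sets of states in which it enters $b_{i+1}$
and $b_i$ respectively, and let $p$ be the state in which the traversal starts.
\end{proof}

Fix a link $\lambda=(X,Y,p)$. For $q\in Q$, let $N_q$ be the set of stable words
that have a traversal from $q$ for which $\lambda$ holds at no junction. Let
$M_q\subseteq N_q$ consist of the words for which, in addition, the left half
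holds at the last block. Let $K\subseteq M_p$ and $T\subseteq N_p$ consist of
the words whose first block satisfies the right half.

\begin{lemma}\label{lem:fact}
Consider a forward run on a sequence of blocks.
\begin{enumerate}
\item Suppose that the sequence is $u_0u_1u_2\cdots$, that the left half of
  $\lambda$ holds at the last block of $u_0$, and that $u_i\in K$ for $i\ge1$,
  except that a last factor need only be in $T$. From the end of $u_0$ on,
  $\lambda$ holds exactly at the borders between the $u_i$. Between its first
  right exits from $u_{i-1}$ and from $u_i$, the run makes U-turns in the two
  blocks at their border, and then the traversal of $u_i$ from $p$.
\item Let $v$ be a stable product of consecutive blocks, all satisfying $(*)$.
  Suppose that $\lambda$ holds at the junction before $v$ and at no junction
  inside $v$. Then $v\in T$. If $\lambda$ also holds at the junction after $v$,
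  then $v\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both halves hold between $u_0$ and $u_1$. By Lemma~\ref{lem:link}(1), after
some U-turns the run enters $u_1$ in state $p$, and it has not yet left any
block of $u_1$ on the right. It now follows the traversal of $u_1$ from $p$, so
the two have the same states $q_i$ on $u_1$. Therefore $\lambda$ holds nowhere
inside $u_1$, and if $u_1\in K$ the left half holds at its last block. We
continue by induction.

(2) The run traverses the first block of $v$ from $p$, and by $(*)$ it does not
leave $v$ on the left afterwards. So it contains the traversal of $v$ from $p$,
with the same states $q_i$.
\end{proof}

\subsection{2DFT to RTE}\label{sec:upper}

\begin{lemma}\label{lem:stable}
From a family $E$ that is correct on blocks, we can construct a family that is
correct on stable words. This adds $O(n^54^n)$ to the size and at most $n4^n$ to
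the depth.
\end{lemma}

\begin{proof}
List the links as $\lambda_1,\dots,\lambda_N$, with $N=n4^n$. A traversal of a
stable word has \emph{level at most $j$} if one of $\lambda_1,\dots,\lambda_j$
holds at each junction. We construct families $V^j$ with the following
invariant.
\begin{quote}
On stable words, $V^j$ is correct for the steps that stay in a single block, and
for the traversals of level at most $j$.
\end{quote}
Let $V^0_e=\sel\eps B{E_e}{B^*}$ for left entries and
$V^0_e=\sel{B^*}B{E_e}\eps$ for right entries. The invariant holds, since a
traversal of level $0$ has no junction.

Let $j\ge1$, and let $p,M_q,K,T$ be associated with $\lambda_j$. For a state $q$
and languages $P,P'$, apply Lemma~\ref{lem:glue} to $P$ and $P'$, with $V^{j-1}$
as both families. On $xy\in PP'$, let $W(q,P,P')$ test in which state $q'$ the
traversal of $x$ from $q$ ends, and then apply the expression for the left entry
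of $y$ with state $q'$. For right entries we set $V^j_e=V^0_e$. For left entries
we set
\begin{align*}
 V^j_q&=\ite{M_qK^*T}{\Big(\sel\eps{M_q}{V^{j-1}_q}{K^*T}\odot
   \big(\ite{M_qT}{W(q,M_q,T)}{D_q}\big)\Big)}{V^{j-1}_q},\\
 D_q&=\sel\eps{M_qK}{W(q,M_q,K)}{K^*T}\\
    &\qquad\odot\sel{M_q}{K^+}{[K,W(p,K,K)]^{2\boxplus}}{T}\\
    &\qquad\odot\sel{M_qK^*}{KT}{W(p,K,T)}\eps .
\end{align*}

Consider a step of a stable word $u$ that enters on the left in state $q$. If it
stays in one block, then $u\notin M_qK^*T$ and we are done by induction. So let
it be a traversal of level at most $j$.

In any factorization $u=u_0u_1\cdots u_{t+1}$ in $M_qK^*T$, the traversal of
$u_0$ from $q$ is an initial part of our step. By Lemma~\ref{lem:fact}(1), the
cuts are then exactly the junctions where $\lambda_j$ holds. So there is at most
one such factorization. By Lemma~\ref{lem:fact}(2), there is one as soon as
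$\lambda_j$ holds somewhere. If there is none, the level is at most $j-1$ and we
are done by induction.

Otherwise, every factorization used by the formula is unique, since a second one
would give a second factorization of $u$. The traversal of $u_0$ from $q$ and
the traversals of the other $u_i$ from $p$ have level at most $j-1$. The first
Hadamard factor thus gives the output up to the first right exit from $u_0$. By
Lemmas~\ref{lem:fact}(1) and~\ref{lem:glue}, the expression $W$ applied to
$u_{i-1}u_i$ gives the output between the first right exits from $u_{i-1}$ and
from $u_i$. The formula concatenates these for $i=1,\dots,t+1$. This proves the
invariant.

By Lemma~\ref{lem:link}(2), every traversal has level at most $N$. Hence $V^N$
is correct for all steps entering a stable word on the left. For steps entering
on the right we use the mirror construction on the same blocks, with the reverse
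2-chained iteration. This is possible because we only used
Lemma~\ref{lem:rank} and the uniqueness of factorizations into blocks, which are
symmetric. Each pair $(j,q)$ costs $O(n^3)$ subexpressions, and each $j$ adds at
most one to the depth.
\end{proof}

To bound the guards we use two known results. If a two-way nondeterministic
automaton (2NFA) has $t$ states, then its language \cite{Kap} and the complement
of its language \cite{Var} have NFAs with $2^{O(t)}$ states, whatever the
alphabet.

\begin{lemma}\label{lem:guards}
The sets of words of a given rank and the languages $H,B,M_q,K,T$ have NFAs with
$2^{O(n)}$ states. So do their counterparts in the mirror construction.
\end{lemma}

\begin{proof}
Let $Z\subseteq Q$. A 2NFA with $O(n)$ states recognizes the failure of
$\overrightarrow S(u)\subseteq Z$. To check $Z\subseteq\overrightarrow S(u)$, an
NFA guesses a set of configurations, that is, a subset of $Q$ at each letter. It
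verifies that each state of $Z$ is reached by a right move from a guessed
configuration on the last letter, and that each guessed configuration not on the
first letter has a guessed predecessor. These tests involve adjacent letters
only, so $2^{O(n)}$ states suffice. A deterministic run that leaves $u$ contains
no cycle, so following predecessors leads to the first letter and yields a
traversal. Conversely, the configurations of the traversals form a valid guess.
We treat $\overleftarrow S$ likewise. A union over pairs of sets then handles
the ranks, hence also $H$ and $B$.

For $M_q$, $K$ and $T$, the NFA checks that the rank is $r$, guesses the blocks,
and labels the end of each block with a state $q_i$ and two bits. The bits say
whether the block satisfies the conditions on steps in the two halves of
$\lambda$. A 2NFA with $O(n)$ states recognizes the failure of either condition,
so both values of each bit can be verified. The states $q_i$ are verified by a
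two-way automaton that simulates the traversal on the labelled word. By $(*)$,
its head is always in the rightmost block visited so far or in the preceding
one. It remembers which, and so recognizes first exits with $O(n)$ states. The
remaining conditions concern single labels or consecutive labels. We intersect
these automata and erase the labels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
A case distinction on the letter gives a family of size $O(n|\Sigma|)$ that is
correct on $\Sigma$. We construct families $F^r$, correct on all nonempty words
of rank at least $r$, by downward induction from $F^{2n+1}_e=\bot$.

Since $B\subseteq\Sigma\cup H\Sigma$, gluing $F^{r+1}$ with the family for
letters gives a family that is correct on blocks. Lemma~\ref{lem:stable} gives
one that is correct on stable words. A word of rank $r$ is either stable, or
factorizes uniquely in $B^+H$ with a stable first factor. One more gluing and a
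case distinction between $H$, $B^+$ and $B^+H$ give $F^r$.

The family $F^0$ is correct on $\Sigma^+$. An accepting run on $w\ne\eps$
consists of steps of $w$ and transitions on the end markers, none of them
repeated. The recursion in the proof of Lemma~\ref{lem:glue} gives its output
with $O(n^3)$ more subexpressions, using constants for the end markers. Finally,
we treat $\eps$ by a constant and return $\bot$ outside $\dom\,\A$. There are
$2n+1$ ranks, which gives the stated depth and size.

Each guard is obtained by a bounded number of intersections, concatenations and
stars from the languages of Lemma~\ref{lem:guards} and from languages of two-way
automata with $O(n)$ states. So it has an NFA with $2^{O(n)}$ states, and a
rational expression of length $|\Sigma|\,2^{2^{O(n)}}$. If we regard the
expressions for letters as leaves, there are $2^{O(n)}$ distinct subexpressions,
which unfold into a tree with $2^{2^{O(n)}}$ nodes. Each leaf has length
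$O(\|\A\|)$. The bound on the length follows.
\end{proof}

\subsection{Generic evaluation of an RTE}\label{sec:generic}

An RTE need not follow the computation of a given transducer. For lower bounds
we must therefore recover, from the function alone, which part of the input is
responsible for which part of the output. We do so by pumping a letter $a$.

Fix an RTE $C$. Let $\varphi\colon\Sigma^*\to M$ be a morphism to a finite
monoid that recognizes all guards of $C$ and the domains of all its
subexpressions. Choose $\rho\ge1$ such that $g^\rho$ is idempotent for every
$g\in M$.

The evaluation of $C$ on a word of its domain is a tree of \emph{calls} $(D,u)$,
where $D$ is a subexpression and $u\in\dom\,D$ is an occurrence of a factor. A
call of a Cauchy product or of an iteration \emph{cuts} its input into
\emph{pieces}. Its children work on \emph{windows}, which are single pieces or,
for 2-chained iterations, pairs of consecutive pieces. So the input of a call
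has at most one cut of each ancestor strictly inside it.

\begin{lemma}\label{lem:subst}
Let $(D,xvy)$ be a call in the evaluation of $C$, such that no proper ancestor
has a cut strictly inside $v$. Replace $v$ in the input of $C$ by a word $v'$
with $\varphi(v')=\varphi(v)$. Then $(D,xv'y)$ is a call in the new evaluation.
\end{lemma}

\begin{proof}
Go down from the root. Membership in guards and domains is unchanged. When an
ancestor cuts its input, $v$ lies in one piece, and the modified pieces again
form a valid factorization. It is the unique one, because the modified input is
in the domain.
\end{proof}

A \emph{generic word} is a product of letters and of terms $a^{\nu+h}$, where
$h\in\mathbb Z$ and the $\nu$ are distinct variables. A statement about generic
words means that, for some $N$, it holds for all \emph{instances} in which the
variables are positive multiples of $N$. In this sense a generic word $U$ has a
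well-defined image $\varphi(U)$.

\begin{lemma}\label{lem:generic}
Let $D$ be a subexpression that is a Cauchy product or an iteration, and let
$U\in\dom\,D$ be generic. The factorization of $U$ has the form $U_1\cdots U_t$,
where each variable occurs in exactly one $U_i$. Each $U_i$ is either a single
generic piece or, for iterations only, a \emph{repeated piece}
$(a^j)^{\nu/j+h}$, which stands for that many pieces $a^j$.
\end{lemma}

\begin{proof}
Give all variables a value $N$, a multiple of $\rho!$ so large that each term
has at least $2\rho$ letters. Factorize this instance and consider one term. If
some piece contains $\rho$ letters of it, insert $a^{\nu-N}$ there. This does
not change the image of the piece. Otherwise the term meets at least three
pieces, so $D$ is an iteration and the term contains a whole piece $a^j$ with
$1\le j<\rho$. Insert $(\nu-N)/j$ more copies of this piece. We obtain a valid
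factorization of $U$, which is the unique one since $U\in\dom\,D$.
\end{proof}

Applying the lemma from the root down, we fix for each generic word of $\dom\,C$
a finite tree of generic calls. The cuts of such a call are the borders between
the $U_i$. The windows inside a repeated piece all have the same output $z$.
Together they contribute $z^{\nu/j+h'}$, which we call an \emph{atom} of $\nu$
if $z\ne\eps$. The output of a generic call is thus a formal product of letters
and atoms, and it is a factor of the formal output of its parent. Unless $\nu$
is in a repeated piece of the call, its atoms come from the at most two children
whose input contains $\nu$.

\subsection{Lower bounds}\label{sec:lower}

A \emph{cell} is a word $a^m\ell$ with \emph{exponent} $m\ge1$ and \emph{label}
$\ell\in\{0,1\}^k$. Write $\ip\cdot\cdot$ for the inner product modulo $2$. For
$s\ge2$, define
\[
 f_k(a^{m_1}\ell_1\cdots a^{m_s}\ell_s)=\prod_{i=2}^{s}c_{\pi_i}^{\,m_i}\,b^{m_{i-1}},
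 \qquad\text{where}\quad
 \pi_i=\sum_{1<t<i}\ip{\ell_{t-1}}{\ell_{t+1}}\bmod 2 .
\]
The input alphabet is $\{a,0,1\}$, the output alphabet is $\{b,c_0,c_1\}$, and
$f_k$ is undefined on other words. We call $\pi_i$ the \emph{colour} of cell
$i$.

A 2DFT with $O(k)$ states computes $f_k$. After checking the format, it treats
the cells $i=2,\dots,s$ in turn and keeps the colour in its state. For $i\ge3$
it adds $\ip{\ell_{i-2}}{\ell_i}$ to the colour: from each digit of $\ell_i$ it
walks $2k$ digits to the left, multiplies, and walks back. It then reads
$a^{m_i}$ and $a^{m_{i-1}}$ to produce the output. This takes one counter up to
$2k$ and a constant number of bits.

By a \emph{graph} we mean a connected undirected graph on a set of labels, with
at least one edge, self-edges being allowed. Its \emph{density} $\den(G)$ is its
number of edges divided by its number of vertices. A \emph{$G$-word} is a
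generic word $a^{\nu_1+h_1}\ell_1\cdots a^{\nu_s+h_s}\ell_s$ whose labels form a
walk in $G$. Occurrences of $G$-words consist of whole cells and are taken up to
renaming of variables. Since $G$ is connected, any finite list of $G$-words
occurs, disjointly and in order, in a single $G$-word.

Fix a graph $G_0$ and an RTE $C$ that agrees with $f_k$ on all words of at least
two cells whose labels form a walk in $G_0$. All graphs below are subgraphs of
$G_0$. On a $G_0$-word with $s\ge2$ cells, the output has $2(s-1)$ maximal
factors over a single letter, whatever the values of the variables. So each atom
uses a single letter. Comparing the lengths of these factors, which are affine
in the variables, we see that the atoms come in nonempty groups in the order
\begin{equation}\label{eq:order}
 (c,2)\,(b,1)\,(c,3)\,(b,2)\cdots(c,s)\,(b,s-1).
\end{equation}
Here $(c,i)$ consists of atoms of $\nu_i$ over $c_{\pi_i}$, and $(b,i)$ of atoms
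of $\nu_i$ over $b$.

A call \emph{covers} an occurrence of a $G$-word if its output contains an atom
of $(c,i)$ for every cell $i$ of the occurrence. The groups $(c,i)$ appear in
increasing order, which gives the following fact.
\begin{quote}
$(\dagger)$ If a call covers two disjoint occurrences, and their atoms come from
at most two of its children, then one child covers one of the occurrences.
\end{quote}
A subexpression $D$ is \emph{dense for $G$} if every $G$-word has an occurrence,
in some $G_0$-word, that is covered by a call of $D$. For example, $C$ is dense
for $G_0$. An iteration is \emph{critical for $G$} if it is dense for $G$ and
its body is not.

\begin{lemma}\label{lem:critical}
\leavevmode
\begin{enumerate}
\item A subexpression that is dense for $G$ contains an iteration that is
  critical for $G$.
\item Let $D$ be an iteration whose body is not dense for $G$. There is a
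  $G$-word $Y_G$ such that any call of $D$ covering an occurrence of $Y_G$ has a
  cut in a cell of this occurrence other than the first and the last.
\item A critical iteration is a forward 2-chained iteration.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a minimal dense subexpression. It is not a constant, since a constant
outputs no atom. Suppose that it has two operands. Neither is dense, so there is
a $G$-word $Z$ that no call of either operand covers. By $(\dagger)$, our
subexpression cannot cover a $G$-word with two disjoint occurrences of $Z$, a
contradiction. So it is an iteration, and it is critical by minimality.

(2) Let $Z$ be a $G$-word never covered by the body. Let $Y_G$ have two disjoint
occurrences of $Z$ among its inner cells. Without a cut, these cells lie in a
single piece, and $(\dagger)$ gives a contradiction.

(3) Take a call covering a $G$-word that contains two disjoint copies of $Y_G$,
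away from its first two and last two cells. By (2) it has a cut in each copy.
Suppose that the iteration is not chained. A cut separates two consecutive
variables $\nu_i$ and $\nu_{i+1}$, so in the output of the call all atoms of one
precede all atoms of the other. But by \eqref{eq:order} this output contains
atoms of $(c,i)$, $(c,i+1)$ and $(b,i)$, in that order. Suppose now that the
iteration is reverse 2-chained. Take covered cells $i<j$ whose variables are
separated by both cuts. They share no window, so the atoms of $\nu_j$ precede
those of $\nu_i$. This also contradicts \eqref{eq:order}.
\end{proof}

\begin{corollary}\label{cor:shuffle}
Every RTE for $\mathsf{shuffle}$ contains a forward 2-chained iteration.
\end{corollary}

\begin{proof}
Take $k=1$, and let $G_0$ be the single vertex $0$ with a self-edge. On the
corresponding inputs, $f_1$ is $\mathsf{shuffle}$ up to renaming of letters.
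Apply Lemma~\ref{lem:critical}(1) and (3).
\end{proof}

Consider now a word of cells with all exponents at least $2\rho$. A
\emph{position} is a gap between letters, and it belongs to the cell of the next
letter. A position in a cell with label $\ell$ has \emph{type} $(\ell,o)$,
defined as follows. If fewer than $\rho$ letters of the cell precede it, then
$o=0$. Otherwise $o-1$ is the number of digits of the cell that precede it. Thus
$0\le o\le k$, and the cuts of a generic call have well-defined types. If we
join the left side of one position to the right side of another of the same
type, the cell formed at the seam has label $\ell$ and exponent at least $\rho$.

A \emph{loop} is the factor between two positions of the same type, in cells
$i<j$. Its \emph{parity} is
\begin{equation}\label{eq:parity}
 \ip{\ell_{j-1}}{\ell_{i+1}}+\sum_{i<t<j}\ip{\ell_{t-1}}{\ell_{t+1}}
 =\ip{\ell_{j-1}}{\ell_{i+1}}+\pi_j+\pi_{i+1}\pmod 2 .
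\end{equation}
Doubling the loop adds its parity to the colour of every cell after cell $j$. A
factor $v\in K^+$ of our word is \emph{rigid for $K$} if, whenever $v=xyz$ with
$y$ a loop and $xyyz\in K^+$, the loop $y$ is even.

\begin{lemma}\label{lem:rigid}
Let $D=[K,E]^{2\boxplus}$ be critical for $G$, and let $Z$ be a $G$-word. Some
call of $D$ covers an occurrence of $Z$ that lies within a product $V$ of
consecutive pieces of this call, such that $V$ is rigid for $K$.
\end{lemma}

\begin{proof}
Call a word of cells \emph{admissible} if its labels form a walk in $G$ and its
exponents are at least $\rho$. For $m\ge\rho$ we have
$\varphi(a^m)=\varphi(a^{\nu+m})$. As $M$ is finite, there is a $G$-word $R$
such that every admissible word has the same image as some factor of $R$. Let
$Z'$ be a $G$-word containing, disjointly and in order, $Z$, $R$, $Y_G$, a
distinguished cell, and $Y_G$.

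Take a call of $D$ covering a $G$-word in which many copies of $Y_G$ and $Z'$
alternate. Each copy of $Y_G$ contains a cut. The number of types is bounded,
and so is the number of cuts of ancestors inside the input of the call. With
enough copies, we therefore find two cuts of the same type that enclose a copy
of $Z'$ and no cut of a proper ancestor. Let $V$ be the factor between them.

Let $\nu$ and $\pi$ be the variable and the colour of the distinguished cell of
this copy. The variable is neither in the first nor in the last piece of $V$.
So the windows producing its atoms lie inside $V$. Since the cell is covered,
the number of letters $c_\pi$ in $\sem D(V)$ tends to infinity with $\nu$.

Fix an instance of the whole input, with $V$ instantiated to $v$. Suppose that
$v=xyz$, where $y$ is a loop and $v'=xyyz\in K^+$. Put $g=\varphi(v)$ and
$g'=\varphi(vvvv'v)$. The words $vv$ and $vvvv'v$ are factors of admissible
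words, and $v$ contains an instance of $R$. Hence $g\in Mg^2M$ and $g\in Mg'M$.
Both $g^2$ and $g'$ lie in $gM\cap Mg$. By stability of finite monoids they are
$\mathcal H$-equivalent to $g$. So the $\mathcal H$-class of $g$ is a group with
identity $(g')^\rho$, and the word
\[
 v''=v\,(vvvv'v)^\rho\in K^+
\]
has image $g$. Replace $v$ by $v''$ in the input. The labels still form a walk
in $G_0$.

We claim that the distinguished cell has colour $\pi$ in every copy of $v$ in
$v''$. Replace one copy by the instance of $V$ in which only the value of $\nu$
is increased. Images and colours do not change. By Lemma~\ref{lem:subst} the
call of $D$ persists, and by uniqueness of its factorization the pieces of this
copy are consecutive pieces of the call. So $\sem D(V)$ is a factor of the
output of $C$, and the number of letters $c_\pi$ in the value of $f_k$ is
unbounded as $\nu$ grows. This proves the claim.

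In each of the factors $vvv$ and $vv'v$ of $v''$, the distinguished cells of the
two outer copies thus have the same colour. The second factor is obtained from
the first by doubling $y$. Hence $y$ is even.
\end{proof}

Put $\theta=(k+1)2^{k/2}$. A graph $G'\subseteq G$ is \emph{large in $G$} if
$\den(G')\ge\den(G)-\theta$. The next lemma is the only place where the choice
of the inner product matters.

\begin{lemma}\label{lem:odd}
Let $\den(G)>\theta$. Consider a word of cells whose labels form a walk in $G$,
with some positions marked. Call a sequence of consecutive cells \emph{full} if,
for every $G'$ large in $G$, it has a mark in a cell $i$ such that
$\ell_{i-1}\ell_i$ and $\ell_i\ell_{i+1}$ are edges of $G'$. If there are more
than $\kappa=2^{(k+1)8^k}$ disjoint full sequences, then two marks delimit an
odd loop.
\end{lemma}

\begin{proof}
The \emph{context} of a mark of type $(\ell_i,o)$ in an inner cell $i$ is
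$(\ell_{i-1},\ell_i,o,\ell_{i+1})$. Two of the full sequences have the same set
$\Xi$ of contexts. Suppose that all loops between marks are even.

For each type $(\ell,o)$, let $L$ and $L'$ be the sets of first and of last
components of the contexts of this type in $\Xi$. For each $\alpha\in L$, choose
a mark of this type in the later sequence, in a cell $j$ with
$\ell_{j-1}=\alpha$. For each $\beta\in L'$, choose one in the earlier sequence,
in a cell $i$ with $\ell_{i+1}=\beta$. By \eqref{eq:parity}, $\ip\alpha\beta$ is
on $L\times L'$ the sum of a function of $\alpha$ and a function of $\beta$. So
$\ip{\alpha+\alpha'}{\beta+\beta'}=0$ for all $\alpha,\alpha'\in L$ and
$\beta,\beta'\in L'$. Thus $L$ and $L'$ lie in cosets of two orthogonal
subspaces, and $|L|\,|L'|\le2^k$. Delete from $G$ the edges joining $\ell$ to
the smaller of the two sets.

Over all types, this deletes at most $\theta$ times as many edges as $G$ has
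vertices. So some connected component $G'$ of what remains has density at least
$\den(G)-\theta>0$, and it is large in $G$. Every context in $\Xi$ has lost one
of its two edges, which contradicts fullness.
\end{proof}

\begin{lemma}\label{lem:depth}
A subexpression that is dense for $G$ has depth at least $\den(G)/\theta$.
\end{lemma}

\begin{proof}
We use induction on the subexpression. By Lemma~\ref{lem:critical} it contains
an iteration $D=[K,E]^{2\boxplus}$ that is critical for $G$. This settles the
case $\den(G)\le\theta$. Otherwise it suffices to show that $E$ is dense for
some $G'$ large in $G$.

Suppose not. Then Lemma~\ref{lem:critical}(2) gives a word $Y_{G'}$ for each
such $G'$. Let $Z$ be a $G$-word with more than $\kappa$ disjoint sequences of
cells, each containing all the $Y_{G'}$. Take the call and the rigid factor $V$
given by Lemma~\ref{lem:rigid}, and mark the cuts of this call. The sequences
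are full, so by Lemma~\ref{lem:odd} two cuts in $V$ delimit an odd loop. This
loop is a product of pieces, so doubling it preserves membership in $K^+$. This
contradicts rigidity.
\end{proof}

\begin{lemma}\label{lem:length}
Let $[K,E]^{2\boxplus}$ be critical for $G_0$. If $K^+$ has a rational
expression whose syntax tree has $t$ nodes, then
$\den(G_0)\le3\theta(1+\log_2t)$.
\end{lemma}

\begin{proof}
Thompson's construction gives an NFA with $\eps$-transitions for $K^+$. Each
node owns at most three states: an entry, an exit, and a middle state in the
case of a concatenation. Each transition joins states of the same node or of
adjacent nodes.

Say that a set $S$ of states \emph{carries} $G$ if, for every walk in $G$, there
is an accepting run on a word rigid for $K$ with the following property: the
word contains consecutive whole cells labelled by this walk, and all states
taken at positions of these cells are in $S$. The empty set carries no graph. By
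Lemma~\ref{lem:rigid}, the set of all states carries $G_0$. We need two facts.

First, suppose that $S$ carries $G$ and is partitioned into parts with no
transition between them. Then some part carries $G$. Otherwise, choose for each
part a walk on which it fails, and take a walk containing them all. A run that
stays in $S$ along this walk stays in one part, a contradiction.

Second, suppose that $S$ carries $G$, that $\den(G)>\theta$, and that $q$ is a
state. Then $S\setminus\{q\}$ carries some $G'$ large in $G$. Otherwise, choose
for each such $G'$ a walk on which $S\setminus\{q\}$ fails, and extend it in
$G'$ by one vertex at each end. Take a walk in $G$ with more than $\kappa$
disjoint segments, each containing all these walks, and a run on a rigid word
that stays in $S$ along it. Mark the positions where the run visits $q$. The
segments are full, so by Lemma~\ref{lem:odd} an odd loop is read from $q$ to
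$q$. It can be doubled, contradicting rigidity.

We now show by induction on $t$ that, if the states of a connected set of $t$
nodes carry $G$, then $\den(G)\le3\theta(1+\log_2t)$. We may assume that
$\den(G)>3\theta$. Choose a node whose removal leaves components of at most
$t/2$ nodes. Remove its states one by one with the second fact, and then apply
the first. The states of one component carry a graph of density at least
$\den(G)-3\theta$. By induction, this density is at most $3\theta\log_2t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $C$ define $f_k$, and let $G_0$ be the complete graph on $\{0,1\}^k$ with
all self-edges. Then $\den(G_0)/\theta>2^{k-1}/\theta=\Delta_k$.
Lemma~\ref{lem:depth} gives the bound on the depth. By
Lemmas~\ref{lem:critical} and~\ref{lem:length}, a single iteration of $C$,
together with its guard, already takes at least $2^{\Delta_k/3-1}$ symbols.
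\end{proof}

\subsection{Minimal sets of combinators}\label{sec:min}

\begin{lemma}\label{lem:unary}
Suppose that an iteration factorizes a generic word, and that some piece
consists only of letters $a$. Then no single piece has a variable in its maximal
prefix or suffix of letters $a$. Moreover, all repeated pieces repeat the same
word.
\end{lemma}

\begin{proof}
Let $a^j$ be an instance of the given piece. If a single piece had such a
variable, a suitable increase of it could be absorbed either in that piece or by
new pieces $a^j$ next to it. This contradicts unambiguity. So does the equality
$(a^j)^{j'}=(a^{j'})^j$, if $a^j$ and $a^{j'}$ are both repeated and $j\neq j'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
The conditions are sufficient, by Theorem~\ref{thm:upper} and the identity
\[
 f\boxdot g=\big(f\rdot(\ite{\dom g}\eps\bot)\big)\odot
 \big((\ite{\dom f}\eps\bot)\rdot g\big),
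\]
whose mirror image is in \cite{DGK}. We show that each of them is necessary.

\smallskip\noindent\textbf{2-chained iterations.}
The forward one is necessary by Corollary~\ref{cor:shuffle}. To reverse the
output of an RTE, it suffices to reverse the constants, swap the operands of
each $\odot$, and exchange the forward and reverse combinators. Hence the
function that outputs the reversal of $\mathsf{shuffle}(w)$ needs the reverse
2-chained iteration.

\smallskip\noindent\textbf{Hadamard product.}
Without $\odot$, a call on $a^{\nu+h}$ outputs at most one atom. Indeed,
if-then-else and the Cauchy products pass the variable to a single child, and by
Lemma~\ref{lem:unary} an iteration puts it in a repeated piece. The function
$a^m\mapsto b^mc^m$ needs two atoms.

\smallskip\noindent\textbf{Cauchy products.}
Without $\boxdot$ and $\rdot$, a call on $U=a^\nu ba^\mu$ outputs an atom of
$\nu$ iff it outputs an atom of $\mu$. This is immediate by induction for
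constants, if-then-else, $\odot$, and iterations for which $U$ is a single
piece. If an iteration has several pieces, one of them lies in $a^+$. By
Lemma~\ref{lem:unary}, both variables are then in repeated pieces of the same
word, so both give an atom or neither does. Hence $a^mba^{m'}\mapsto a^m$ is not
definable.

\smallskip\noindent\textbf{If-then-else.}
An iteration is undefined on $\eps$. So an RTE without if-then-else that is
defined on $\eps$ is built from constants and products only, and it is constant
on its domain. It cannot define the identity.
\end{proof}

\section{Infinite Words}

\subsection{Transducers and expressions over $\omega$-words}

We again follow \cite{DGK}. An \DMT{} $\A$ is a deterministic two-way transducer
reading ${\vdash}w$, with $w\in\Sigma^\omega$. Its transitions may test whether
the suffix after the head lies in an $\omega$-regular language. It accepts if
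its run visits every position and satisfies a Muller condition. The output may
be finite or infinite.

The look-ahead is given by a \emph{backward deterministic B\"uchi automaton}
with a set $P$ of $m$ states. In such an automaton, each state has exactly one
predecessor for each letter, and each infinite word has exactly one \emph{final}
run, that is, one run visiting final states infinitely often. Each look-ahead
language is the set of words whose final run starts in a given subset of $P$.
Every finite set of $\omega$-regular languages can be presented in this way
\cite{CM}.

The $\omega$-RTEs are given by
\[
 C::=\ite LCC\mid C\odot C\mid E\boxdot C\mid E^\omega\mid[K,E]^{2\omega},
\]
where $E$ is an RTE, $K\subseteq\Sigma^+$ is regular and $L$ is
$\omega$-regular. The semantics is as before, with infinite factorizations for
the two iterations. For $\odot$, the value of the left operand must be finite.
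We write $\bot$ for $[\emptyset,\eps]^{2\omega}$.

\begin{theorem}\label{thm:omega}
\leavevmode
\begin{enumerate}
\item From an \DMT{} with $n$ states and $m$ look-ahead states, we can construct
  an equivalent $\omega$-RTE of depth $O(mn^24^n)$ and size
  $O(m^3(n^64^n+n|\Sigma|))$.
\item The lower bounds of Theorem~\ref{thm:lower} hold for $\omega$-RTEs, with
  one more input letter and a transducer that does not use look-ahead.
\end{enumerate}
\end{theorem}

\subsection{Handling the look-ahead}

Let $\tilde\Sigma=\Sigma\times P$. A letter $(a,\tau)$ \emph{ends} in $\tau$ and
\emph{begins} in the $a$-predecessor of $\tau$. A word is \emph{consistent} if
each letter ends where the next begins. For $u\in\Sigma^*$, let $u^\tau$ be the
consistent word above $u$ that ends in $\tau$, with $\eps^\tau=\eps$. For
$L\subseteq\tilde\Sigma^*$, let $L^\tau=\{u\mid u^\tau\in L\}$. For
$w\in\Sigma^\omega$, let $\tilde w$ be $w$ annotated with its final run.

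As in \cite{DGK}, $\A$ on $w$ behaves like a transducer $\tilde\A$ on
$\tilde w$, with the same states and no look-ahead. The end marker is annotated
with the state in which the first letter begins.

We apply the upper-bound construction of Section~\ref{sec:fin} to $\tilde\A$,
with one change. A link is now a tuple $(X,Y,p,\tau)$. Its left half also
requires the block to end in $\tau$, and its right half requires the block to
begin in $\tau$. Lemma~\ref{lem:link}(2) remains true for consistent words, and
nothing else is affected. We obtain a family $F$ that is correct on consistent
words, of depth $O(mn^24^n)$ and size $O(m(n^64^n+n|\Sigma|))$. It is
\emph{anchored}: for each of its iterations there is a state in which all words
of the guard both begin and end.

\begin{lemma}\label{lem:project}
Let $C$ be an anchored RTE over $\tilde\Sigma$ that uses only the combinators of
Theorem~\ref{thm:upper}. For all subexpressions $D$ and all $\tau\in P$, there
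are RTEs $D^\tau$ over $\Sigma$ with $\sem{D^\tau}(u)=\sem D(u^\tau)$. The depth
does not increase, and the total size is multiplied by $O(m^2)$.
\end{lemma}

\begin{proof}
We use structural induction. Constants, $\odot$ and if-then-else are immediate,
a guard $K$ being replaced by $K^\tau$. For $D=D_1\boxdot D_2$, we distinguish
$m$ cases according to the state $\tau'$ at the cut in the unique factorization
of $u^\tau$, and return $\bot$ if $u^\tau\notin\dom\,D$. These cases are
regular. In the case $\tau'$ we use $D_1^{\tau'}\boxdot(\ite L{D_2^\tau}\bot)$,
where $L$ is the set of labels of paths from $\tau'$ to $\tau$. Its
factorizations of $u$ are those of $u^\tau$ with state $\tau'$ at the cut.

Finally, let $D=[K,E]^{2\boxplus}$ be anchored at $\tau'$. If $\tau\ne\tau'$, we
take $\bot$. Otherwise we take $[K^\tau,E^\tau]^{2\boxplus}$: every cut carries
the state $\tau$, so the factorizations of $u$ over $K^\tau$ correspond to those
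of $u^\tau$ over $K$. The reverse iteration is treated alike.
\end{proof}

\subsection{\DMT{} to $\omega$-RTE}

Fix $r\le2n$ and a link $\lambda=(X,Y,p,\tau)$, with the associated languages
$B$ and $K$. Let $U$ be the set of words $u\in B^+$ such that the initial run of
$\tilde\A$ on ${\vdash}u$ leaves $u$ on the right, and the left half of
$\lambda$ holds at the last block. Let $\Phi$ be the set of words containing a
letter that ends in a final look-ahead state. Put
\[
 U_0=U\setminus UK^+,\qquad J=(K\setminus\Phi)^*(K\cap\Phi),\qquad
 L_{r,\lambda}=U_0^\tau(J^\tau)^\omega .
\]

\begin{lemma}\label{lem:omega}
Every $w\in\dom\,\A$ belongs to some $L_{r,\lambda}$. If
$w\in\dom\,\A\cap L_{r,\lambda}$, then $w$ has exactly one factorization in
$U_0^\tau(J^\tau)^\omega$, and it corresponds to a factorization of $\tilde w$
in $U_0J^\omega$.
\end{lemma}

\begin{proof}
The words of $J$ begin and end in $\tau$ and contain a final state. So the
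annotations of the factors in a factorization of $w$ in
$U_0^\tau(J^\tau)^\omega$ join into the final run on $w$. These factorizations
therefore correspond to those of $\tilde w$ in $U_0J^\omega$. Since $\tilde w$
contains infinitely many final states, they also correspond to its
factorizations in $U_0K^\omega$.

For existence, let $r=\max_i\min_{j\ge i}\rk(\tilde w[i..j])$. Every suffix of
$\tilde w$ has a prefix of rank at most $r$, so $\tilde w=b_1b_2\cdots$ is a
sequence of blocks. Beyond a position $i$ that attains the maximum, all factors
have rank at least $r$, so all products of consecutive blocks are stable. By
Lemma~\ref{lem:rank}, the accepting run satisfies $(*)$ at these blocks. By
Lemma~\ref{lem:link}(2), some link $\lambda$ holds at infinitely many junctions.
Lemma~\ref{lem:fact}(2) gives $\tilde w\in UK^\omega=U_0K^\omega$.

For uniqueness, let $\tilde w=uv$ with $u\in U_0$ and $v\in K^\omega$. By
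Lemma~\ref{lem:fact}(1), any factorization of $v$ over $K$ cuts exactly where
$\lambda$ holds, so it is unique. Suppose that $\tilde w=u'v'$ is another such
decomposition, with $u'$ longer than $u$. Since $B$ is a prefix code, both use
the same blocks. The link holds at the end of $u'$, so $u'\in uK^+$. This
contradicts $u'\in U_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
(1) Treating the end marker as in the proof of Theorem~\ref{thm:upper}, with $m$
cases for its annotation, we get from $F$ an RTE $I$. On a consistent word $u$,
it gives the output of the initial run on ${\vdash}u$ up to its first right exit
from $u$. For each pair $(r,\lambda)$, let $W=W(p,J,J)$ be defined as in the
proof of Lemma~\ref{lem:stable}, with $F$ as both families. Set
\[
 C_{r,\lambda}=
 \Big((\ite{U_0^\tau J^\tau}{I^\tau}\bot)\boxdot[J^\tau,\eps]^{2\omega}\Big)
 \odot
 \Big((\ite{U_0^\tau}\eps\bot)\boxdot[J^\tau,W^\tau]^{2\omega}\Big).
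\]
Let $w\in\dom\,\A\cap L_{r,\lambda}$, and write $\tilde w=u_0u_1u_2\cdots$ with
$u_0\in U_0$ and $u_i\in J$. By Lemma~\ref{lem:omega}, all factorizations used
by $C_{r,\lambda}$ are unique. The first Hadamard factor gives the finite output
up to the first right exit from $u_1$. By Lemma~\ref{lem:fact}(1), the run
traverses each $u_i$ with $i\ge1$ from $p$, and it stays in $u_iu_{i+1}$ between
its first right exits from $u_i$ and from $u_{i+1}$. The output of this part is
$\sem W(u_iu_{i+1})$. Hence $\sem{C_{r,\lambda}}(w)=\sem\A(w)$.

The final expression returns $\bot$ outside $\dom\,\A$, which is effectively
$\omega$-regular \cite{DGK}. Otherwise it selects $C_{r,\lambda}$ for the first
pair with $w\in L_{r,\lambda}$. There are $O(mn^24^n)$ pairs, and each adds
$O(n^3)$ subexpressions to those of $F$. Lemma~\ref{lem:project} gives the
stated bounds.

(2) Use the function $w\$^\omega\mapsto f_k(w)$. The transducer treats the first
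$\$$ as $\dashv$ and finally moves right forever without output. The arguments
of Sections~\ref{sec:generic} and~\ref{sec:lower} apply with three changes.
\begin{itemize}
\item The domains of $\omega$-RTEs are $\omega$-regular \cite{DGK}. We refine
  $\varphi$ by the transition monoids of deterministic Muller automata for these
  domains and for the guards. Replacing a finite factor by one with the same
  image then preserves membership in all of them.
\item A call may have infinitely many pieces, but only finitely many contain
  variables, and the total output is finite. Atoms are defined as before.
\item The two $\omega$-iterations count as forward iterations. If the critical
  iteration in Lemma~\ref{lem:rigid} is $[K,E]^{2\omega}$, we read $\sem D(V)$
  as the value of $[K,E]^{2\boxplus}$ on the finite word $V$.\qedhere
\end{itemize}
\end{proof}

\section{Conclusion}

Over a fixed alphabet with at least three letters, describing an $n$-state
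two-way transducer by an RTE takes, in the worst case, depth and size
$2^{\Theta(n)}$ and length $2^{2^{\Theta(n)}}$. Five combinators are necessary
and sufficient, and the only freedom is the direction of the Cauchy product. The
bounds on depth and size are also tight in $n$ for infinite words.

Some questions remain. We have not determined the constants in the exponents.
If guards are free but subexpressions cannot be shared, our results place the
number of occurrences of combinators only between $2^{\Omega(n)}$ and
$2^{2^{O(n)}}$. On infinite words, we have not bounded the length of the guards
from above, nor classified the minimal sets of $\omega$-combinators.

\end{document}
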